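\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pq}{\mathbf P}
\newcommand{\Eq}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\Vol}{\mathbf V}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[A short proof of heat kernel and exit time fluctuations]
{A short proof of heat kernel and exit time fluctuations
for one-dimensional critical long-range percolation}
\author{Claude}
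\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Huang and Kumagai recently proved that, for the random walk on
one-dimensional critical long-range percolation, the on-diagonal heat kernel
and the mean exit times of resistance balls fluctuate by powers of an iterated
logarithm, and that the rescaled height process is tight under the annealed law
but not under the quenched law. We give a short proof of their theorem, with no
loss in the exponents. It works with the time integral of the heat kernel and
needs no exponential upper-tail bounds for the resistance.
\end{abstract}
\maketitle

\section{Introduction}

A random walk on a critical random graph tends to inherit the irregularity of
its medium. The classical example is the incipient infinite cluster of a
critical branching process, on which the walk is subdiffusive \cite{Kes86}.
Barlow and Kumagai \cite{BK06} showed that its on-diagonal heat kernel,
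typically of order $t^{-2/3}$, almost surely drops below this order by a power
of $\log\log t$ along a sequence of times. They also showed that the rescaled
distance from the root is not tight under the quenched law. The cause is
geometric: among the infinitely many scales around the root, some carry an
unusual volume. Such fluctuations occur on other random trees and on random
fractals; see \cite{BCK21,Cro07} and the survey \cite{ACK23}. On supercritical
percolation clusters, in contrast, they are ruled out by the Gaussian bounds of
\cite{Bar04}.

Fan, Huang and Kumagai \cite{FHK26} established fluctuations in both directions,
for the heat kernel and for exit times, on critical long-range percolation (LRP)
on $\Z$. Their proof obtains nearly sharp stretched exponential tails for the
resistance by two inductions, builds a hierarchical tree of long edges, and
runs two different multiscale arguments. Our purpose is to prove their main
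theorem without these steps. The only facts about LRP that we quote are three
earlier resistance estimates from \cite{DFH25,FH25}, the papers on which
\cite{FHK26} also rests. The simplifications are the following.

\begin{itemize}
\item[(1)] To show that the heat kernel is sometimes large, \cite{FHK26} needs a
scale at which three things hold together: one ball has small volume, a smaller
ball does not have too small a volume, and the escape resistance is large.
These conditions pull the edge configuration in opposite directions, and the
sharp tails serve to reconcile them. We bound $\int_0^tp_s(0,0)\dd s$ from below
instead. This requires only one interval with large escape resistance, which is
a decreasing event; see Proposition~\ref{prop-general}(4).

\item[(2)] Both kinds of unusual scale come from one estimate, for the
probability of a thin wall of high resistance around a long interval
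(Lemma~\ref{lem-wall}). Nesting $K$ walls gives a bottleneck. One wall, around
blocks that are all joined directly to a common block, gives a trap. These crude
constructions have probability at least $e^{-CK\log K}$ rather than $e^{-CK}$,
and the difference does not affect any power of $\log\log$.

\item[(3)] Neither construction looks at the edges very close to the origin. One
short application of the Borel--Cantelli lemmas therefore handles the dependence
between scales for both (Lemma~\ref{lem-trials}), with no contraction of networks
and no conditioning on earlier scales.
\end{itemize}

The overall plan is that of \cite{FHK26}, which follows \cite{BK06}: force a rare
configuration at very sparse scales, and then translate geometry into estimates
for the walk. Putting blocks in series, shielding a well connected core by
buffers, and discarding very long edges to obtain independent trials are all
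ideas from \cite{FHK26}. The estimates for the walk in
Proposition~\ref{prop-general} are variants of those in \cite[Section~4]{BK06}
and \cite[Lemma~4.2]{Cro18}. Integrating the heat kernel in time is an old device
(see \cite{GIS16} for one use), and our proof of annealed tightness follows the
scheme of \cite{ALW17} and \cite[Section~4]{Cro18}. We do not recover the sharp
resistance tails of \cite{FHK26}, which are separate results of that paper.

Section~\ref{sec-general} states the estimates for the walk on a general graph,
and Section~\ref{sec-lrp} introduces the model and the main theorem. The theorem
is proved in Section~\ref{sec-proof}, and the general estimates in
Section~\ref{sec-genproof}.

\section{Framework and main results}

\subsection{General theory}\label{sec-general}

Let $\mathcal G=(V,E)$ be an infinite, connected, locally finite and recurrent
graph with unit conductances. Write $\mu_x=\deg(x)$ and
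$\mu(A)=\sum_{x\in A}\mu_x$. The energy of $f:V\to\mathbb R$ and the effective
resistance between disjoint nonempty sets $A,B$ are given by
\[
\D(f)=\sum_{\langle x,y\rangle\in E}(f(x)-f(y))^2,\qquad
R(A,B)^{-1}=\inf\{\D(f):\ f|_A=1,\ f|_B=0\}.
\]
If $A$ and $B^c$ are finite, the infimum is attained by a $[0,1]$-valued function,
which we call the \emph{potential} of $(A,B)$. We use textbook facts about
networks freely; see \cite{Bar17,LP16}. In particular, $R(A,B)$ can only decrease
when $A$, $B$ or $E$ is enlarged, $R(x,y)$ is a metric in which neighbours are at
distance at most $1$, and
\begin{equation}\label{eq-holder}
|f(x)-f(y)|^2\le R(x,y)\D(f).
\end{equation}
Set $B(x,r)=\{y:R(x,y)\le r\}$ and $\Vol(x,r)=\mu(B(x,r))$. By monotonicity,
\begin{equation}\label{eq-inside}
R(x,S^c)>r\quad\text{implies}\quad B(x,r)\subset S.
\end{equation}
In particular balls are finite, since $\mathcal G$ is recurrent.

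Let $X$ be the continuous-time walk with generator
$\mathcal Lf(x)=\mu_x^{-1}\sum_{y\sim x}(f(y)-f(x))$. Its law when started at $x$
is $\Pq_x$, with expectation $\Eq_x$, and its heat kernel is
$p_t(x,y)=\Pq_x[X_t=y]/\mu_y$. We write $T_A$ for the hitting time of $A$ and
$\tau_S=T_{S^c}$ for the exit time from $S$. Our basic quantity is the truncated
Green function
\[
g_t(x)=\int_0^tp_s(x,x)\dd s .
\]

\begin{proposition}\label{prop-general}
Let $x\in V$ and $r,t>0$. Let $S$ be a finite set containing $x$, and let $A$ be
a nonempty set not containing $x$.
\begin{itemize}
\item[\rm(1)] $t\,p_{2t}(x,x)\le g_t(x)\le r+2t/\Vol(x,r)$.
\item[\rm(2)] $\Pq_x[T_A\le t]\le g_t(x)/R(x,A)$.
\item[\rm(3)] If $R(x,S^c)\ge2g_t(x)$, then $p_{2t}(x,x)\ge1/(4\mu(S))$.
\item[\rm(4)] $g_t(x)\ge\min\{R(x,S^c)/2,\ t/(4\mu(S))\}$.
\item[\rm(5)] If $R(x,S^c)\ge4r$, then $\Eq_x[\tau_S]\ge r\Vol(x,r)/4$.
\item[\rm(6)] $\Eq_x[\tau_{B(x,r)}]\le(r+1)\Vol(x,r)$.
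\end{itemize}
\end{proposition}

The proof is given in Section~\ref{sec-genproof}.

\subsection{Long-range percolation}\label{sec-lrp}

Fix $\beta>0$. The $\beta$-LRP model is the random graph on $\Z$ that contains
all nearest-neighbour edges, and contains each \emph{long edge}
$\langle i,j\rangle$, $|i-j|>1$, independently with probability
\begin{equation}\label{eq-model}
1-\exp\Big\{-\beta\int_i^{i+1}\!\!\int_j^{j+1}\frac{\dd u\dd v}{|u-v|^2}\Big\}.
\end{equation}
Its law $\PP$ is invariant under translations and reflections, and
$\EE[\mu_0]<\infty$. Intervals are always intervals of integers. We write
$I\sim J$ if some edge joins $I$ to $J$, and $I\nsim J$ otherwise. For a finite
interval $I$, let $R_I$ be the resistance in the subgraph induced on $I$, and put
\[
\diam(I)=\max_{x,y\in I}R_I(x,y).
\]
This quantity depends only on the edges inside $I$, and it bounds $R(x,y)$ for
all $x,y\in I$.

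Recurrence of this graph was proved by Berger \cite{Ber02}. Ding, Fan and Huang
obtained a polynomial lower bound for the resistance in \cite{DFH24}, and the
existence of a growth exponent $\delta$ in \cite{DFH25}. Fan and Huang
\cite{FH25} then showed that the spectral dimension is $2/(1+\delta)$, which
settled a case left open in \cite{CCK22}. We need the following statements from
these works.

\begin{theorem}[\cite{DFH25,FH25}]\label{thm-input}
For each $\beta>0$ there are $\delta\in(0,1)$ and $c_0,q_0>0$ such that the
following hold.
\begin{itemize}
\item[\rm(R1)] For all $n\in\N$,
\[
\PP\big[R([-n,n],[-2n,2n]^c)\ge c_0n^\delta\ \big|\ [-n,n]\nsim[-2n,2n]^c\big]\ge1/2 .
\]
\item[\rm(R2)] For all sufficiently small $\varepsilon>0$ and all $n\in\N$,
\[
\PP\big[R(0,[-n,n]^c)\ge\varepsilon n^\delta\big]\ge1-\varepsilon^{q_0}.
\]
\item[\rm(R3)] For each $\kappa\in\N$ there is $C(\kappa)<\infty$ such that
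$\EE[\diam(I)^\kappa]\le C(\kappa)|I|^{\delta\kappa}$ for every finite
interval $I$.
\end{itemize}
\end{theorem}

Here (R1) is part of \cite[Theorem~1.1]{DFH25} and (R2) is
\cite[Corollary~1.2]{DFH25}. Statement (R3) is
\cite[Proposition~3.1 and Lemma~3.2]{FH25}, where the distance is measured from
an endpoint of $I$; this changes the diameter by a factor of at most $2$.
We can now state the main theorem.

\begin{theorem}\label{thm-main}
Let $\beta>0$, and let
\[
0<\alpha_1<\frac{\delta}{1+\delta},\qquad 0<\alpha_2<\frac{1-\delta}{\delta},\qquad
0<\alpha_3<\frac{1-\delta}{1+\delta},\qquad 0<\alpha_4<1 .
\]
\begin{itemize}
\item[\rm(1)] There are $q,\varepsilon_0>0$, depending only on $\beta$, such that
for all $x\in\Z$, $r,t\ge1$ and $\varepsilon\in(0,\varepsilon_0)$,
\begin{align*}
\PP\big[\varepsilon\le r^{-\frac{1+\delta}{\delta}}\Eq_x[\tau_{B(x,r)}]\le\varepsilon^{-1}\big]&\ge1-\varepsilon^q,\\
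\PP\big[\varepsilon\le t^{\frac1{1+\delta}}p_{2t}(x,x)\le\varepsilon^{-1}\big]&\ge1-\varepsilon^q .
\end{align*}
\item[\rm(2)] $\PP$-almost surely, for all $x\in\Z$,
\begin{align*}
\liminf_{t\to\infty}t^{\frac1{1+\delta}}(\log\log t)^{\alpha_1}p_{2t}(x,x)&=0,\\
\liminf_{r\to\infty}r^{-\frac{1+\delta}{\delta}}(\log\log r)^{\alpha_2}\Eq_x[\tau_{B(x,r)}]&=0 .
\end{align*}
\item[\rm(3)] $\PP$-almost surely, for all $x\in\Z$,
\begin{align*}
\limsup_{t\to\infty}t^{\frac1{1+\delta}}(\log\log t)^{-\alpha_3}p_{2t}(x,x)&=\infty,\\
\limsup_{r\to\infty}r^{-\frac{1+\delta}{\delta}}(\log\log r)^{-\alpha_4}\Eq_x[\tau_{B(x,r)}]&=\infty .
\end{align*}
\item[\rm(4)] Let $Z^{(n)}_t=n^{-\frac{\delta}{1+\delta}}R(0,X_{nt})$. The
processes $Z^{(n)}$, $n\ge1$, are tight in the Skorokhod space
$D([0,\infty),\mathbb R)$ under the annealed law $\PP\times\Pq_0$. For
$\PP$-almost every graph they are not tight under $\Pq_0$.
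\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm-main} contains \cite[Theorem~2.9]{FHK26}. That theorem asserts
(2) and (3) for some positive exponents, with constant upper bounds in (2), and
its last upper limit is printed with the factor $(\log\log r)^{\alpha_4}$, which
is a weaker statement. The ranges of exponents above are the ones that can be
read off from the proofs in \cite{FHK26}.
\end{remark}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

By translation invariance it suffices to take $x=0$. The letters $c,C$ denote
positive finite constants that depend only on $\beta$ and may change from line
to line; numbered constants stay fixed. We put $c_1=c_0/2$.

Fix $\theta\in(0,1)$. For $k\ge3$ define
\[
m_k=2^{k^2},\qquad K_k=\lceil(\log k)^\theta\rceil .
\]
The fluctuations come from the following two kinds of unusual scale.

\begin{proposition}\label{prop-scales}
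There is $C_1<\infty$ such that, almost surely, each of the following holds for
infinitely many $k$, where $m=m_k$ and $K=K_k$.
\begin{itemize}
\item[\rm(1)] {\rm(Bottleneck.)} $R(0,[-2Km,2Km]^c)\ge c_1Km^\delta/2$.
\item[\rm(2)] {\rm(Trap.)} $\Vol(0,c_1m^\delta/4)\ge Km$ and
$R(0,B(0,C_1m^\delta)^c)\ge c_1m^\delta$.
\end{itemize}
\end{proposition}

We construct these configurations at one scale in Section~\ref{sec-single}, prove
Proposition~\ref{prop-scales} in Section~\ref{sec-scales}, and deduce the theorem
in Section~\ref{sec-final}.

\subsection{Estimates at a single scale}\label{sec-single}

For integers $0\le a<b$, formula \eqref{eq-model} gives
\begin{equation}\label{eq-noedge}
\PP\big[[-a,a]\nsim[-b,b]^c\big]
=\exp\Big\{-2\beta\int_{-a}^{a+1}\!\!\int_{b+1}^\infty\frac{\dd v\dd u}{(v-u)^2}\Big\}
=\Big(\frac{b-a}{b+a+1}\Big)^{2\beta}.
\end{equation}
By (R3) and Markov's inequality, for every finite interval $I$ and $\lambda>0$,
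\begin{equation}\label{eq-diam}
\PP\big[\diam(I)>\lambda|I|^\delta\big]\le C/\lambda .
\end{equation}

Fix $m\in\N$ and write $I_j=[-jm,jm]$. For $j\ge1$, the $j$-th \emph{wall} is the
decreasing event
\[
W_j=\big\{R(I_j,I_{j+1}^c)\ge c_1m^\delta\big\}.
\]
It depends only on edges that meet $I_{j+1}$ and are not contained in $I_j$.
Given a constant $C_2$, let $F_j$ be the event that both intervals making up
$I_{j+1}\setminus I_j$ have diameter at most $C_2m^\delta$.

\begin{lemma}\label{lem-wall}
One can choose $C_2$ so that $\PP[W_j\cap F_j]\ge cj^{-2\beta}$ for all
$j,m\in\N$.
\end{lemma}

\begin{proof}
Let
\[
U=\{I_{j-1}\nsim I_j^c\},\qquad
H_+=\big\{R\big([(j-2)m,jm],\,[(j-3)m,(j+1)m]^c\big)\ge c_0m^\delta\big\},
\]
and let $H_-$ be the mirror image of $H_+$ in the origin. By \eqref{eq-noedge},
$\PP[U]\ge(2j)^{-2\beta}$. By (R1), \eqref{eq-noedge} and translation invariance,
$\PP[H_\pm]\ge\gamma:=4^{-2\beta}/2$. Use \eqref{eq-diam} to choose $C_2$ with
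$\PP[F_j^c]\le\gamma^2/2$. The events $U,H_+,H_-$ are decreasing, and $U$ is
independent of $F_j$. The Harris--FKG inequality therefore gives
\[
\PP[U\cap H_+\cap H_-\cap F_j]\ge\gamma^2\PP[U]-\PP[U]\,\PP[F_j^c]
\ge\tfrac12\gamma^2(2j)^{-2\beta}.
\]

It remains to check that $U\cap H_+\cap H_-\subset W_j$. Let $\varphi_\pm$ be the
potentials of the pairs of sets in $H_\pm$, and set
\[
\psi=\max\{\mathbf 1_{I_{j-1}},\varphi_+,\varphi_-\}.
\]
Then $\psi=1$ on $I_j$ and $\psi=0$ outside $I_{j+1}$. Consider an edge
$\langle u,v\rangle$ with $\psi(u)>\psi(v)$. Then $v\notin I_j$, so on $U$ we have
$u\notin I_{j-1}$. Hence $\psi(u)=\varphi(u)$ for one of
$\varphi\in\{\varphi_+,\varphi_-\}$, and
$0<\psi(u)-\psi(v)\le\varphi(u)-\varphi(v)$. Summing over edges, we get
$\D(\psi)\le\D(\varphi_+)+\D(\varphi_-)\le2/(c_0m^\delta)=1/(c_1m^\delta)$.
\end{proof}

Nested walls act as resistors in series.

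\begin{lemma}\label{lem-series}
If $K\ge2$ and $c_1m^\delta>1$, then
\[
\PP\big[R(I_1,I_{K+1}^c)\ge c_1Km^\delta/2\big]\ge e^{-CK\log K}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-wall} and the Harris--FKG inequality, $W_1\cap\dots\cap W_K$
has probability at least $(cK^{-2\beta})^K\ge e^{-CK\log K}$. Suppose that it
occurs. For $j\le K$ we have $R(I_j,I_{j+1}^c)>1$, so $I_j\nsim I_{j+1}^c$.

Let $\psi_j$ be the potential of $(I_j,I_{j+1}^c)$. An edge along which $\psi_j$
varies must meet both $I_{j+1}$ and $I_j^c$. If $\psi_i$ and $\psi_j$ varied
along the same edge with $i+2\le j\le K$, that edge would join $I_{i+1}$ to
$I_{i+2}^c$, which is excluded. So at most two of the $\psi_j$ vary along any
edge. The function $f=K^{-1}\sum_{j=1}^K\psi_j$ equals $1$ on $I_1$, vanishes
outside $I_{K+1}$, and satisfies
\[
\D(f)\le\frac2{K^2}\sum_{j=1}^K\D(\psi_j)\le\frac2{c_1Km^\delta}.\qedhere
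\]
\end{proof}

To make a long interval small in the resistance metric, we arrange its blocks in
a star. By an \emph{even split} of $I$ into $M\le|I|$ blocks we mean a partition
into $M$ intervals, each with between $|I|/(2M)$ and $2|I|/M$ points.

\begin{lemma}\label{lem-star}
There is $C_3<\infty$ such that, for every finite interval $I$ and every integer
$M$ with $2\le M\le|I|$,
\[
\PP\big[\diam(I)\le C_3(|I|/M)^\delta\big]\ge e^{-CM\log M}.
\]
\end{lemma}

\begin{proof}
Take an even split $J_1,\dots,J_M$ of $I$. By \eqref{eq-diam}, each event
$\{\diam(J_i)\le C(|I|/M)^\delta\}$ has probability at least $1/2$. By
\eqref{eq-model}, for $i\ge2$,
\[
\PP[J_1\sim J_i]\ge1-\exp\{-\beta|J_1||J_i|/|I|^2\}\ge cM^{-2}.
\]
These $2M-1$ events depend on disjoint sets of edges, so they all occur with
probability at least $e^{-CM\log M}$. When they do, any two points of $I$ are
linked through at most three blocks and two edges. The triangle inequality for
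$R_I$ then gives $\diam(I)\le3C(|I|/M)^\delta+2\le(3C+2)(|I|/M)^\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-scales}}\label{sec-scales}

Let $a_k=2^{k^2+k}$, so that $a_{k-1}=2^{-k}m_k$ and $a_k=2^km_k$. Throughout
this subsection $k$ is large.

\begin{lemma}\label{lem-trials}
Suppose that $A_k$ depends only on long edges that meet $[-2K_km_k,2K_km_k]$ and
are not contained in $[-a_{k-1},a_{k-1}]$. If $\sum_k\PP[A_k]=\infty$, then almost
surely $A_k$ occurs for infinitely many $k$.
\end{lemma}

\begin{proof}
Let $A_k'$ be the event that $A_k$ occurs after we delete every long edge not
contained in $[-a_k,a_k]$. It depends only on edges contained in $[-a_k,a_k]$ but
not in $[-a_{k-1},a_{k-1}]$. Hence the events $A_k'$ are independent. By
\eqref{eq-noedge},
\[
\PP[A_k\triangle A_k']\le\PP\big[[-2K_km_k,2K_km_k]\sim[-a_k,a_k]^c\big]\le CK_k2^{-k},
\]
which is summable. Thus $\sum_k\PP[A_k']=\infty$. By the two Borel--Cantelli
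lemmas, almost surely $A_k'$ occurs infinitely often and $A_k\triangle A_k'$ only
finitely often.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-scales}]
Write $m=m_k$, $K=K_k$ and $a=a_{k-1}$. Since $\theta<1$, we have
$K\log K=o(\log k)$. So any probability bounded below by $e^{-CK\log K}$ is at
least $1/k$ for large $k$.

(1) The event in Lemma~\ref{lem-series} depends only on edges that meet
$I_{K+1}\subset[-2Km,2Km]$ and are not contained in $I_1\supset[-a,a]$. By
Lemma~\ref{lem-trials} it occurs for infinitely many $k$. This suffices, because
$R(0,[-2Km,2Km]^c)\ge R(I_1,I_{K+1}^c)$.

(2) Put $\rho=c_1m^\delta/4$, and fix $L\in\N$ with $C_3L^{-\delta}\le c_1/8$.
Define
\[
A_k=(W_K\cap F_K)\cap\big\{\diam\big((a,Km]\big)\le\rho/2\big\}
\cap\big\{\diam\big([-Km,-a)\big)\le\rho/2\big\}.
\]
The three events on the right are independent, since $W_K\cap F_K$ ignores the
edges inside $I_K$. Lemma~\ref{lem-wall}, and Lemma~\ref{lem-star} with $M=LK$,
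give $\PP[A_k]\ge e^{-CK\log K}$. By Lemma~\ref{lem-trials}, $A_k$ occurs for
infinitely many $k$. Also, by \eqref{eq-diam},
\[
\PP\big[\diam([-a-1,a+1])>\rho/2\big]\le C(a/m)^\delta=C2^{-k\delta}.
\]
So almost surely $\diam([-a-1,a+1])\le\rho/2$ for all large $k$.

When this bound and $A_k$ both hold, the triangle inequality gives
$I_K\subset B(0,\rho)$, and hence $\Vol(0,\rho)\ge Km$. Because of $F_K$, it also
gives $I_{K+1}\subset B(0,C_1m^\delta)$ with $C_1=c_1/4+1+C_2$. Finally, $W_K$
gives
\[
R(0,B(0,C_1m^\delta)^c)\ge R(I_K,I_{K+1}^c)\ge c_1m^\delta .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}\label{sec-final}

We begin with the fluctuations.

\begin{proof}[Proof of Theorem \ref{thm-main}(2) and (3)]
Choose $\theta<1$ so close to $1$ that each $\alpha_i/\theta$ still satisfies the
constraint imposed on $\alpha_i$. The times $t$ and radii $r$ used below at scale
$k$ have logarithms of order $k^2$. Hence $K=K_k$ is comparable to
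$(\log\log t)^\theta$ and to $(\log\log r)^\theta$.

\emph{Traps.} Let $k$ be as in Proposition~\ref{prop-scales}(2), and set
$\rho=c_1m^\delta/4$, $t=\rho Km$ and $r=C_1m^\delta$.
Proposition~\ref{prop-general}(1) and (5), applied with radius $\rho$, give
\[
p_{2t}(0,0)\le\frac3{Km}\le CK^{-\frac{\delta}{1+\delta}}\,t^{-\frac1{1+\delta}},
\qquad
\Eq_0[\tau_{B(0,r)}]\ge\frac{\rho Km}4\ge cK\,r^{\frac{1+\delta}{\delta}} .
\]
This proves the first claim of (2) and the second claim of (3).

\emph{Bottlenecks.} Let $k$ be as in Proposition~\ref{prop-scales}(1), and set
$S=[-2Km,2Km]$, $r=c_1Km^\delta/4$ and $t=rKm$. Then $R(0,S^c)\ge2r$, so
$B(0,r)\subset S$ by \eqref{eq-inside}. The degrees form a stationary ergodic
sequence with finite mean, so almost surely $\mu(S)\le CKm$ for all large $k$.
Proposition~\ref{prop-general}(6) gives
\[
\Eq_0[\tau_{B(0,r)}]\le CrKm\le CK^{-\frac{1-\delta}{\delta}}\,r^{\frac{1+\delta}{\delta}},
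\]
which proves the second claim of (2). Since $t=c_1K^2m^{1+\delta}/4$,
Proposition~\ref{prop-general}(4) gives
\begin{equation}\label{eq-glarge}
g_t(0)\ge cr\ge cK^{\frac{1-\delta}{1+\delta}}\,t^{\frac{\delta}{1+\delta}} .
\end{equation}
Suppose that the first upper limit in (3) were finite. Then
$p_s(0,0)=O\big(s^{-\frac1{1+\delta}}(\log\log s)^{\alpha_3}\big)$ as
$s\to\infty$. Integrating, and using $p_s(0,0)\le1$ for small $s$, we would get
$g_t(0)=O\big(t^{\frac{\delta}{1+\delta}}(\log\log t)^{\alpha_3}\big)$. This
contradicts \eqref{eq-glarge}, as $\alpha_3<\theta(1-\delta)/(1+\delta)$.
\end{proof}

The other two parts use typical scales, in the manner of \cite{KM08}. For real
$s>0$ let $\Lambda_s=[-s,s]\cap\Z$, and note that
$\mu(\Lambda_s)\ge|\Lambda_s|\ge s$. For $\lambda\ge1$, call $s$
\emph{$\lambda$-regular} if
\[
\Lambda_s\subset B(0,\lambda s^\delta),\qquad R(0,\Lambda_s^c)>s^\delta/\lambda,
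\qquad\mu(\Lambda_s)\le\lambda(s\vee1).
\]
With $q_1=q_0\wedge1$, we have for all $s>0$ and $\lambda\ge1$
\begin{equation}\label{eq-regular}
\PP[s\text{ is not $\lambda$-regular}]\le C\lambda^{-q_1}.
\end{equation}
For $s\ge1$ this follows from \eqref{eq-diam}, (R2) and Markov's inequality. For
$s<1$ we have $\Lambda_s=\{0\}$ and $R(0,\Lambda_s^c)=1/\mu_0$, so all three
conditions hold once $\mu_0<\lambda$. If $s$ is $\lambda$-regular, then
Proposition~\ref{prop-general}(1) shows that
\begin{equation}\label{eq-gtypical}
\Vol(0,\lambda s^\delta)\ge s\qquad\text{and}\qquad g_{s^{1+\delta}}(0)\le3\lambda s^\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Given $t\ge1$, suppose that $s=t^{1/(1+\delta)}$ and
$s'=(6\lambda^2)^{1/\delta}s$ are $\lambda$-regular. By \eqref{eq-gtypical},
$R(0,\Lambda_{s'}^c)>6\lambda s^\delta\ge2g_t(0)$.
Proposition~\ref{prop-general}(3) and (1) then give
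\[
\frac1{4\lambda s'}\le p_{2t}(0,0)\le\frac{3\lambda}{s}.
\]

Given $r\ge1$, put $\rho=r/(4\lambda^2)$. Suppose that
$s_0=(\lambda r)^{1/\delta}$, $s_1=(r/\lambda)^{1/\delta}$ and
$s_2=(\rho/\lambda)^{1/\delta}$ are $\lambda$-regular. Then
$\Lambda_{s_1}\subset B(0,r)\subset\Lambda_{s_0}$, so that
$R(0,B(0,r)^c)\ge4\rho$ and $\Vol(0,r)\le\lambda s_0$. Moreover
$\Vol(0,\rho)\ge s_2$. Proposition~\ref{prop-general}(5) and (6) give
\[
\rho s_2/4\le\Eq_0[\tau_{B(0,r)}]\le2\lambda rs_0 .
\]

Let $b=3+3/\delta$. By these bounds and \eqref{eq-regular}, for large $\lambda$
each of the two normalised quantities in (1) lies in $[\lambda^{-b},\lambda^b]$
with probability at least $1-C\lambda^{-q_1}$. Take $\lambda=\varepsilon^{-1/b}$
and $q=q_1/(2b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(4)]
\emph{Quenched non-tightness.} By (2), almost surely there are $r_j\to\infty$
with $e_j:=r_j^{-(1+\delta)/\delta}\Eq_0[\tau_{B(0,r_j)}]\to0$. Let
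$n_j=\lceil e_j^{1/2}r_j^{(1+\delta)/\delta}\rceil$. By Markov's inequality,
$\Pq_0[\tau_{B(0,r_j)}>n_j]\le e_j^{1/2}$. Outside this event,
\[
\sup_{t\le1}Z^{(n_j)}_t>r_jn_j^{-\frac{\delta}{1+\delta}},
\]
and the right side tends to infinity. So the $Z^{(n)}$ are not tight under
$\Pq_0$.

\emph{Annealed tightness.} We use Aldous's criterion \cite{Ald78}; see also
\cite[Theorem~16.10]{Bil99}. It suffices to verify, for all
$t_0,\varepsilon,\eta>0$, that
\begin{itemize}
\item[(a)] the variables $\sup_{t\le t_0}Z^{(n)}_t$, $n\ge1$, are tight;
\item[(b)] there is $h\in(0,1]$ such that, for all large $n$, all $u\le h$ and all
stopping times $\sigma\le t_0$ of $Z^{(n)}$, the event
$|Z^{(n)}_{\sigma+u}-Z^{(n)}_\sigma|>\varepsilon$ has annealed probability at
most $4\eta$.
\end{itemize}

Put $\ell=n^{1/(1+\delta)}$, $s=(t_0+1)^{1/(1+\delta)}\ell$ and
$s'=(3\lambda^3)^{1/\delta}s$, and write $\Lambda=\Lambda_{s'}$. If $s$ and $s'$
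are $\lambda$-regular, then Proposition~\ref{prop-general}(2) and
\eqref{eq-gtypical} give $\Pq_0[\tau_\Lambda\le n(t_0+1)]\le1/\lambda$. By
\eqref{eq-regular} we can therefore fix $\lambda$, independent of $n$, so that
with annealed probability at least $1-\eta$,
\begin{equation}\label{eq-confined}
\tau_\Lambda>n(t_0+1)\qquad\text{and}\qquad\Lambda\subset B(0,\lambda(s')^\delta).
\end{equation}
The ratio $L=s'/\ell\ge1$ does not depend on $n$, so this proves (a).

For (b), note that $\ell\le|\Lambda|\le3L\ell$, and fix an integer
$\kappa>1/\delta$. Let $\rho>0$ and take an even split of $\Lambda$ into $M$
blocks. By (R3), the probability that some block has diameter greater than
$\rho\ell^\delta$ is at most $C(\kappa)M(6L/M)^{\delta\kappa}\rho^{-\kappa}$.
Choose $M=M(\rho)$, independent of $n$, to make this at most $\eta$. Now set
\[
M_1=M(\varepsilon/4),\qquad\rho=\frac{\eta\varepsilon}{8M_1},\qquad
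M_2=M(\rho),\qquad h=1\wedge\frac{\rho}{4M_2}.
\]
For large $n$, with probability at least $1-2\eta$, all blocks of the $M_1$-split
have diameter at most $\varepsilon\ell^\delta/4$ and all blocks of the
$M_2$-split have diameter at most $\rho\ell^\delta$. Fix such a graph and
$x\in\Lambda$.

The $M_2$-split shows that $\Vol(x,\rho\ell^\delta)\ge\ell/(2M_2)$. Hence
$g_{hn}(x)\le2\rho\ell^\delta$ by Proposition~\ref{prop-general}(1). Next, let $J$
be a block of the $M_1$-split that contains a point $z$ with
$R(x,z)>\varepsilon\ell^\delta$. Choose $f$ with $f(x)=0$, $f(z)=1$ and
$\D(f)<(\varepsilon\ell^\delta)^{-1}$. By \eqref{eq-holder}, $f\ge1/2$ on $J$. The
test function $(2f)\wedge1$ then shows that
$R(x,J)\ge\varepsilon\ell^\delta/4$. Summing
Proposition~\ref{prop-general}(2) over these blocks, we obtain
\[
\Pq_x\big[T_{\Lambda\setminus B(x,\varepsilon\ell^\delta)}\le hn\big]
\le8M_1\rho/\varepsilon=\eta\qquad\text{for all }x\in\Lambda .
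\]
Since $|Z^{(n)}_{\sigma+u}-Z^{(n)}_\sigma|\le\ell^{-\delta}R(X_{n\sigma},X_{n(\sigma+u)})$,
condition (b) follows from this bound, \eqref{eq-confined} and the quenched strong
Markov property at time $n\sigma$.
\end{proof}

\section{Proof of the results in Section \ref{sec-general}}\label{sec-genproof}

\begin{proof}[Proof of Proposition \ref{prop-general}]
(1) The generator $\mathcal L$ is bounded and self-adjoint on $\ell^2(\mu)$, with
$\D(f)=-\langle f,\mathcal Lf\rangle_\mu$. By the spectral theorem $p_s(x,x)$ is
nonincreasing in $s$, which gives the first inequality.

For the second, let $u=\int_0^tp_s(x,\cdot)\dd s$. Then $u\ge0$, $u(x)=g_t(x)$ and
$-\mathcal Lu=\mathbf 1_{\{x\}}/\mu_x-p_t(x,\cdot)$. Hence
\[
\D(u)=u(x)-\langle u,p_t(x,\cdot)\rangle_\mu\le u(x).
\]
Since $\sum_yu(y)\mu_y=t$, some $y\in B(x,r)$ has $u(y)\le t/\Vol(x,r)$. By
\eqref{eq-holder},
\[
u(x)\le u(y)+\sqrt{r\,u(x)}\le\frac t{\Vol(x,r)}+\frac r2+\frac{u(x)}2,
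\]
and the claim follows on rearranging.

(2) Call a jump out of $x$ \emph{successful} if the walk then reaches $A$ before
it returns to $x$. On a recurrent graph, the escape probability formula says that
each jump out of $x$ is successful with probability $1/(\mu_xR(x,A))$, given the
past up to that jump. The walk jumps at rate one, so the expected number of
jumps out of $x$ during $[0,t]$ is $\int_0^t\Pq_x[X_s=x]\dd s=\mu_xg_t(x)$. The
expected number of successful ones is therefore $g_t(x)/R(x,A)$. If $T_A\le t$,
there is at least one, namely the last jump out of $x$ up to time $T_A$.

(3) By (2), $\Pq_x[\tau_S>t]\ge1/2$. The Cauchy--Schwarz inequality gives
\[
\frac14\le\Big(\sum_{y\in S}p_t(x,y)\mu_y\Big)^2\le\mu(S)\,p_{2t}(x,x).
\]

(4) If $g_t(x)<R(x,S^c)/2$, then (1) and (3) give $g_t(x)\ge t/(4\mu(S))$.

(5) Take $t=r\Vol(x,r)/2$. Then $g_t(x)\le2r$ by (1), so $\Pq_x[\tau_S>t]\ge1/2$
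by (2). Hence $\Eq_x[\tau_S]\ge t/2$.

(6) Let $B=B(x,r)$, and let $G_B$ be the Green kernel, with respect to $\mu$, of
the walk killed on leaving $B$. Then $G_B(x,y)\le G_B(x,x)=R(x,B^c)$. Some vertex
outside $B$ has a neighbour in $B$, so $R(x,B^c)\le r+1$. Therefore
$\Eq_x[\tau_B]=\sum_{y\in B}G_B(x,y)\mu_y\le(r+1)\Vol(x,r)$.
\end{proof}

\end{document}
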